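\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{booktabs,microtype}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\BCR}{\mathrm{BCR}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}

\title{An improved lower bound on the integrality gap of\\ the hypergraphic relaxation for Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The hypergraphic relaxation, also called the directed component relaxation, is the linear program behind the $(\ln 4+\varepsilon)$-approximation for Steiner Tree of Byrka, Grandoni, Rothvo{\ss}, and Sanit\`a (2013). Goemans, Olver, Rothvo{\ss}, and Zenklusen (2012) proved that its integrality gap is at most $\ln 4$. The best lower bound has been $\frac87\simeq 1.14286$ since 2007, when K\"onemann, Pritchard, and Tan reported a $15$-vertex example due to Skutella. The larger gaps found since then concern the weaker bidirected relaxations.

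We show that Skutella's example is not the worst case: the integrality gap of the hypergraphic relaxation is at least $\frac{36}{31}\simeq 1.16129$. Our instances have unit costs, no Steiner claws, and no full component with more than $11$ terminals. They come from a general construction that turns a set cover instance with $N$ elements, optimum $\tau$, and fractional optimum $\tau^*$ into a gap approaching $(N-1+\tau)/(N-1+\tau^*)$. The same construction gives a lower bound of $\frac87$ on planar graphs of maximum degree three. The proofs are elementary and use no computation.
\end{abstract}

\section{Introduction}

Steiner Tree is one of the basic problems of network design. An instance consists of a connected undirected graph $G=(V,E)$, nonnegative edge costs $c$, and a set $R\subseteq V$ of at least two \emph{terminals}. The other vertices are \emph{Steiner vertices}. The goal is to find a cheapest tree in $G$ that contains every terminal. The problem is NP-hard to approximate within any factor below $\frac{96}{95}$~\cite{CC08}. For about fifteen years the best approximation ratio was the $\ln 4+\varepsilon$ of Byrka, Grandoni, Rothvo{\ss}, and Sanit\`a~\cite{BGRS13}. It was improved very recently~\cite{HH26,LZZZ26}, and Li, Zeng, Zhang, and Zhang~\cite{LZZZ26} obtain a ratio of $1.288$.

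The algorithm of~\cite{BGRS13} rounds a linear programming (LP) relaxation known as the \emph{hypergraphic relaxation}. This LP has a subtour formulation~\cite{War98}, a directed formulation~\cite{PV03}, and a partition formulation~\cite{KPT11}, all with the same value~\cite{PV03,CKP13}. It is at least as strong as the other standard relaxation of the problem, the \emph{bidirected cut relaxation} (BCR)~\cite{PV03}. Determining its \emph{integrality gap}, the supremum over all instances of the ratio between the optimum and the LP value, is a long-standing problem. The left side of Table~\ref{tab:bounds} lists upper bounds. The best one that we are aware of is $\ln 4$, due to Goemans, Olver, Rothvo{\ss}, and Zenklusen~\cite{GORZ12}.

The lower bound has not moved since 2007, when K\"onemann, Pritchard, and Tan~\cite{KPT11} reported an example of Skutella with ratio $\frac87$. For BCR, the lower bound was later raised from $\frac87$ to $\frac{36}{31}$ by Byrka et al.~\cite{BGRS13}, and then to $\frac65$ by Vicari~\cite{Vic20}. Since BCR is the weaker relaxation, these results left open whether the hypergraphic relaxation can ever do worse than it does on Skutella's example (see~\cite[Table~1]{Vic20}). We prove that it can.

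\begin{theorem}\label{thm:main}
The integrality gap of the hypergraphic relaxation for Steiner Tree is at least $\frac{36}{31}$.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}[t]{c@{\hspace{2em}}c}
Upper bound & Paper\\
\midrule
$\sqrt3\simeq 1.73205$ & \cite{CKP13}\\[3pt]
$1+\frac{\ln 3}{2}\simeq 1.54931$ & \cite{BGRS13,CKP10}\\[3pt]
$\ln 4\simeq 1.38629$ & \cite{GORZ12}
\end{tabular}
\hfill
\begin{tabular}[t]{c@{\hspace{2em}}c}
Lower bound & Paper\\
\midrule
$\frac87\simeq 1.14286$ & Skutella, see \cite{KPT11}\\[3pt]
$\frac{38}{33}\simeq 1.15152$ & This work ($28$ vertices)\\[3pt]
$\frac{36}{31}\simeq 1.16129$ & This work (Theorem~\ref{thm:main})
\end{tabular}
\caption{Bounds on the integrality gap of the hypergraphic relaxation in general graphs.}
\label{tab:bounds}
\end{table}

\subsection{Full Components, Set Covers and Skutella's Graph}\label{sec:background}

A \emph{full component} is a tree $K$ in $G$, with at least one edge, whose leaves are exactly the terminals that it contains. We write $R(K)$ for these terminals, $c(K)$ for the cost of $K$, and $\cK$ for the set of all full components. A minimal Steiner tree splits at its terminals into full components whose terminal sets form a spanning hypertree on $R$. Relaxing this description gives the subtour formulation of the hypergraphic relaxation, where $z^+=\max(z,0)$:
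\begin{equation}\tag{HYP}\label{lp:hyp}
\begin{aligned}
\min\quad & \sum_{K\in\cK} c(K)\,x_K\\
\text{s.t.}\quad & \sum_{K\in\cK} x_K\,\bigl(|R(K)|-1\bigr) \;=\; |R|-1,\\
& \sum_{K\in\cK} x_K\,\bigl(|R(K)\cap Q|-1\bigr)^+ \;\le\; |Q|-1, && \qquad \emptyset\ne Q\subseteq R,\\
& x_K\;\ge\;0, && \qquad K\in\cK.
\end{aligned}
\end{equation}
We let $\HYP(G)$ be the value of this LP and $\OPT(G)$ the cost of a cheapest Steiner tree. The terminals and costs will be clear from the context.

A \emph{set system} is a finite family $\cS=(S_a)_{a\in A}$ of nonempty sets, possibly with repetitions, whose union is a finite set $U$. We write $N=|U|$, and we let $A_u=\{a\in A\mid u\in S_a\}$ index the sets containing $u$. The \emph{cover number} $\tau$ is the smallest size of a subset of $A$ that meets every $A_u$. The \emph{fractional cover number} $\tau^*$ is the minimum of $\sum_a w_a$ over all $w\ge0$ such that $\sum_{a\in A_u}w_a\ge1$ for every $u\in U$.

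The classical reduction from Set Cover to Steiner Tree creates a Steiner vertex for each set, a terminal for each element, and one more terminal, which we call the \emph{hub}. Each Steiner vertex is joined to the hub and to the elements of its set by edges of cost~$1$. The optimum is then $N+\tau$ and the LP value is $N+\tau^*$, for a ratio of
\begin{equation}\label{eq:classical}
\frac{N+\tau}{N+\tau^*}.
\end{equation}
Skutella's graph is obtained in this way from the complements of the seven lines of the Fano plane. There $N=7$, $\tau=3$, and $\tau^*=\frac74$.

\subsection{Our Contributions}

We give a different reduction, which improves on~\eqref{eq:classical} for every set system with $\tau>\tau^*$. An instance is \emph{Steiner-claw-free} if no Steiner vertex has three Steiner neighbors.

\begin{theorem}\label{thm:general}
Suppose that a set system on $N\ge2$ elements has cover number $\tau$ and fractional cover number $\tau^*$. Then the integrality gap of the hypergraphic relaxation is at least
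\[
\frac{N-1+\tau}{N-1+\tau^*},
\]
even on Steiner-claw-free instances with unit costs.
\end{theorem}

Theorem~\ref{thm:main} is the case of the Fano plane. Table~\ref{tab:systems} shows the two reductions side by side. The construction also gives lower bounds in three restricted settings.

\begin{itemize}
\item \emph{Small components.} Algorithms use the \emph{$k$-restricted} relaxation, which keeps only the full components with at most $k$ terminals~\cite{BD97,BGRS13}. The bound of $\frac{36}{31}$ holds for every fixed $k\ge11$ (Theorem~\ref{thm:fano}).
\item \emph{Steiner-claw-free instances.} The bound of $\frac{36}{31}$ holds on this class for both the hypergraphic relaxation and BCR. To our knowledge, the previous bound was $\frac87$ for both.
\item \emph{Planar graphs.} The gap is at least $\frac87$ on planar graphs of maximum degree three and pathwidth at most three (Theorem~\ref{thm:planar}). Skutella's graph is not planar, and we do not know of earlier planar instances approaching this ratio for the hypergraphic relaxation.
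\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccc}
\toprule
Set system & $N$ & $\tau$ & $\tau^*$ & Ratio \eqref{eq:classical} & Theorem~\ref{thm:general}\\
\midrule
Pairs of a $3$-element set & $3$ & $2$ & $3/2$ & $10/9$ & $8/7$\\
Triples of a $4$-element set & $4$ & $2$ & $4/3$ & $9/8$ & $15/13$\\
Complements of Fano lines & $7$ & $3$ & $7/4$ & $8/7$ & $36/31$\\
\bottomrule
\end{tabular}
\caption{The gaps that three small set systems give under the two reductions.}
\label{tab:systems}
\end{table}

\subsection{Technical Overview}

\paragraph{Where the classical reduction loses.} The Fano set system has a gap of $\tau/\tau^*=\frac{12}7$, much more than $\frac87$. The loss comes from the terminals, each of which adds $1$ to both the integral and the fractional cost. An element terminal is there only to enforce one covering constraint: the tree must use one of its neighbors. However, \emph{any} set of Steiner vertices that separates two terminals enforces such a constraint. We therefore look for graphs that enforce the same constraints with fewer terminals.

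\paragraph{Splicing two copies.} Take two copies of Skutella's graph and delete one element terminal from each. In each copy, four Steiner vertices have lost a neighbor. Join these two groups of four by a perfect matching of unit-cost edges. The resulting graph has $14$ terminals, $14$ Steiner vertices, and $66$ edges.

A Steiner tree must use a matching edge to get from one copy to the other. It therefore still satisfies the covering constraints of both deleted elements, and so it uses at least three Steiner vertices in each copy. This makes at least $20$ vertices and $19$ edges. On the fractional side, the graph splits into six stars with five terminals and four double stars with eight terminals. Weight $\frac14$ on each of them turns out to be feasible, and it costs $\frac{66}4$. This already gives the ratio $\frac{38}{33}>\frac87$.

It matters that we splice at terminals of fractional degree exactly $1$. Splicing at the hubs, which have fractional degree $\frac74$, would leave only $14-\frac74$ on the left side of the first constraint of~\eqref{lp:hyp}, where $13$ is required.

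\paragraph{Long chains.} We repeat the operation along a chain of $L$ copies, which we call \emph{blocks}. Each block uses one element $p$ to attach to its predecessor and another element $q$ to attach to its successor; see Figure~\ref{fig:chain}. An inner block keeps its hub and $N-2$ element terminals, so it enforces $N$ covering constraints with $N-1$ terminals. It contributes at least $N-1+\tau$ to the optimum and $N-1+\tau^*$ to the LP value.

The full components now run through several blocks, so feasibility needs an argument. We direct each component toward the leftmost hub that it contains. Every terminal other than the first hub then sends exactly one unit of weight to terminals that precede it in a fixed linear order. This property implies all the constraints of~\eqref{lp:hyp}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.15cm,y=1.05cm,font=\small,
  st/.style={circle,draw,fill=white,inner sep=2.2pt},
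  te/.style={rectangle,fill=black,inner sep=2.8pt},
  lk/.style={line width=1.6pt,blue!65!black}]
\foreach \j in {1,2,3}{
  \node[st,label=above:{$s_{\j,\alpha}$}] (a\j) at (3*\j,2) {};
  \node[st,label=below:{$s_{\j,\beta}$}] (b\j) at (3*\j-1,0) {};
  \node[st,label=below:{$s_{\j,\gamma}$}] (c\j) at (3*\j+1,0) {};
  \node[te,label=right:{$r_{\j}$}] (r\j) at (3*\j,1) {};
  \node[te,label=below:{$t_{\j,o}$}] (t\j) at (3*\j,0) {};
  \draw (r\j)--(a\j);
  \draw (r\j)--(b\j);
  \draw (r\j)--(c\j);
  \draw (b\j)--(t\j);
  \draw (t\j)--(c\j);
}
\node[te,label=left:{$t_{1,p}$}] (tp) at (1,1) {};
\node[te,label=right:{$t_{3,q}$}] (tq) at (11,1) {};
\draw (tp)--(a1);
\draw (tp)--(b1);
\draw (tq)--(a3);
\draw (tq)--(c3);
\draw[lk] (a1)--(a2);
\draw[lk] (a2)--(a3);
\draw[lk] (c1)--(b2);
\draw[lk] (c2)--(b3);
\end{tikzpicture}
\caption{A chain of three blocks for the sets $S_\alpha=\{p,q\}$, $S_\beta=\{p,o\}$, and $S_\gamma=\{q,o\}$. Squares are terminals. The thick edges replace the terminal for $q$ in one block and the terminal for $p$ in the next. Every edge has cost $1$.}
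\label{fig:chain}
\end{figure}

\subsection{Related Work}

\paragraph{Recursive set cover instances.} The closest earlier work is the BCR lower bound of Byrka et al.~\cite{BGRS13}, which Vicari~\cite{Vic20} extended to general set systems and to BCR with degree constraints. That construction nests copies of Skutella's graph in a tree, joining all Steiner vertices of a copy to several Steiner vertices of its parent. The idea of composing many copies and charging three Steiner vertices to each is theirs. Their graphs also have six terminals per copy in the limit, which is why the same constant $\frac{36}{31}$ appears. Our way of composing the copies is different. Each copy keeps its hub, and copies are joined by matchings at deleted element terminals, which is what lets the fractional solution split into full components. The splice is analogous to the $2$-sum of matroids~\cite{Oxl11}.

\paragraph{The bidirected cut relaxation.} Byrka, Grandoni, and Traub~\cite{BGT24} proved that the integrality gap of BCR is below $2$, and Paschmanns and Traub~\cite{PT26} lowered the bound to $1.898$. In Vicari's instances with BCR gap approaching $\frac65$~\cite{Vic20}, a minimum spanning tree of the terminals is an optimal Steiner tree. The hypergraphic relaxation is exact on all such instances~\cite{KPT11,CKP13}, so they give no lower bound for it.

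\paragraph{Special classes of instances.} On \emph{quasi-bipartite} instances, where no two Steiner vertices are adjacent, the hypergraphic gap is at most $\frac{73}{60}$~\cite{GORZ12}. Skutella's graph belongs to this class, while our chains do not. On Steiner-claw-free instances, BCR and the hypergraphic relaxation have the same value~\cite{FKOS16}, and their gap is at most $\frac{991}{732}$~\cite{HJS23}. On series-parallel graphs BCR is exact~\cite{GM93,Goe94}, and hence so is the hypergraphic relaxation.

\subsection{Organization of the Paper}

Section~\ref{sec:certificates} gives one tool for proving that a fractional solution is feasible and one for bounding the two optima from below. Section~\ref{sec:chains} defines the chains and proves Theorem~\ref{thm:general}. Section~\ref{sec:instances} works out the Fano and planar instances and proves Theorem~\ref{thm:main}. Section~\ref{sec:concl} lists open questions. Appendix~\ref{app:formulations} checks our solutions against the other formulations of the relaxation.

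\section{Certificates for the Fractional and Integral Optima}\label{sec:certificates}

This section proves two lemmas that do not depend on our construction.

\subsection{Ordered Solutions}

Fix a linear order on $R$, and let $\rho$ be its first terminal. The \emph{head} of a full component $K$ is the first terminal of $R(K)$. The other terminals of $K$ are its \emph{tails}. Note that $\rho$ is never a tail.

\begin{definition}\label{def:ordered}
A vector $x\in\mathbb{R}_{\ge0}^{\cK}$ is an \emph{ordered solution} if
\[
\sum_{K:\ v\text{ is a tail of }K}x_K\;=\;1\qquad\text{for every } v\in R\setminus\{\rho\}.
\]
\end{definition}

\begin{lemma}\label{lem:ordered}
Every ordered solution is feasible for~\eqref{lp:hyp}.
\end{lemma}
\begin{proof}
A full component $K$ has $|R(K)|-1$ tails. Summing the equations of Definition~\ref{def:ordered} thus gives the equality constraint of~\eqref{lp:hyp}.

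Let $Q\subseteq R$ be nonempty, with first terminal $v_0$. Consider a component $K$ that meets $Q$. Each terminal of $R(K)\cap Q$ other than the first is preceded by a terminal that lies in both $R(K)$ and $Q$. It is therefore a tail of $K$ and different from $v_0$. So every $K$ has at least $(|R(K)\cap Q|-1)^+$ tails in $Q\setminus\{v_0\}$. As $\rho\notin Q\setminus\{v_0\}$, we get
\[
\sum_{K}x_K\,\bigl(|R(K)\cap Q|-1\bigr)^+
\;\le\;\sum_{v\in Q\setminus\{v_0\}}\ \sum_{K:\ v\text{ is a tail of }K}x_K
\;=\;|Q|-1.\qedhere
\]
\end{proof}

\subsection{Separators and Local Covering Problems}

From now on every edge has cost $1$. A full component $K$ is a tree, so $c(K)=|R(K)|-1+|V(K)\setminus R|$. Given a feasible solution $x$ of~\eqref{lp:hyp}, define the \emph{load} of a Steiner vertex $s$ by
\[
y_s\;=\;\sum_{K:\ s\in V(K)}x_K.
\]
By the equality constraint of~\eqref{lp:hyp}, the cost of $x$ is
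\begin{equation}\label{eq:cost}
\sum_K c(K)\,x_K\;=\;|R|-1+\sum_{s\in V\setminus R}y_s.
\end{equation}

\begin{definition}
A \emph{separator} is a set $X\subseteq V\setminus R$ such that some two terminals are not connected in $G-X$.
\end{definition}

Let $\cX$ be a family of nonempty subsets of a set $B$. We write $h(\cX)$ for the smallest size of a subset of $B$ that meets every member of $\cX$. We write $h^*(\cX)$ for the minimum of $\sum_{s\in B}w_s$ over all $w\ge0$ such that $\sum_{s\in X}w_s\ge1$ for every $X\in\cX$.

\begin{lemma}\label{lem:separators}
Let $G$ have unit costs, and let $B_1,\ldots,B_L$ be pairwise disjoint sets of Steiner vertices. For each $j$, let $\cX_j$ be a family of separators contained in $B_j$. Then
\[
\OPT(G)\;\ge\;|R|-1+\sum_{j=1}^L h(\cX_j)
\qquad\text{and}\qquad
\HYP(G)\;\ge\;|R|-1+\sum_{j=1}^L h^*(\cX_j).
\]
\end{lemma}
\begin{proof}
A Steiner tree $T$ contains a path between any two terminals, so it meets every separator. Hence $|V(T)\cap B_j|\ge h(\cX_j)$ for every $j$. The sets $R,B_1,\ldots,B_L$ are disjoint and $T$ has $|V(T)|-1$ edges, which proves the first inequality.

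For the second inequality, let $x$ be feasible for~\eqref{lp:hyp}, with loads $y$. By~\eqref{eq:cost}, it suffices to show that $\sum_{s\in X}y_s\ge1$ for every separator $X$. Choose a connected component of $G-X$ that contains a terminal, and let $Q$ be its set of terminals. Both $Q$ and $R\setminus Q$ are nonempty. Subtracting their constraints from the equality constraint gives
\[
\sum_K x_K\Bigl[\bigl(|R(K)|-1\bigr)-\bigl(|R(K)\cap Q|-1\bigr)^+-\bigl(|R(K)\setminus Q|-1\bigr)^+\Bigr]\;\ge\;1.
\]
The bracket equals $1$ if $K$ has terminals both inside and outside $Q$, and $0$ otherwise. Every component of the first kind contains a vertex of $X$. Thus $\sum_{s\in X}y_s\ge1$.
\end{proof}

\section{Chains of Set Cover Instances}\label{sec:chains}

In this section we build the chain of a set system and analyze it with the two lemmas above.

\subsection{The construction}

Call a set system \emph{$d$-normalized}, for an integer $d\ge1$, if $|A_u|=d$ for every $u\in U$ and $\tau^*=|A|/d$. We show in Section~\ref{sec:normalize} that it is enough to consider such systems.

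\begin{definition}\label{def:chain}
Let $\cS=(S_a)_{a\in A}$ be a $d$-normalized set system on $U$. Fix distinct elements $p,q\in U$, a bijection $\pi:A_q\to A_p$, and an integer $L\ge1$. For $1\le j\le L$, obtain $U_j$ from $U$ by removing $p$ if $j>1$ and removing $q$ if $j<L$.

The \emph{chain} $G_L$ consists of $L$ \emph{blocks}. Block $j$ has a Steiner vertex $s_{j,a}$ for each $a\in A$, an \emph{element terminal} $t_{j,u}$ for each $u\in U_j$, and one more terminal $r_j$, its \emph{hub}. The edges, all of cost $1$, are:
\begin{itemize}
\item $\{s_{j,a},r_j\}$, for all $j$ and all $a\in A$;
\item $\{s_{j,a},t_{j,u}\}$, for all $j$, all $u\in U_j$, and all $a\in A_u$;
\item the \emph{links} $\{s_{j,a},s_{j+1,\pi(a)}\}$, for all $j<L$ and all $a\in A_q$.
\end{itemize}
\end{definition}

Each block is connected and consecutive blocks are joined by $d$ links, so $G_L$ is connected. There are $L$ hubs and $NL-2(L-1)$ element terminals, so
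\begin{equation}\label{eq:terminals}
|R|-1\;=\;(N-1)L+1.
\end{equation}
Each $u\in S_a$ accounts for exactly one edge at $s_{j,a}$. This edge goes to $t_{j,u}$ if $u\in U_j$, and is a link otherwise. Counting the edge to the hub as well, we have
\begin{equation}\label{eq:degree}
\deg(s_{j,a})\;=\;|S_a|+1\;\ge\;2.
\end{equation}

The links between two consecutive blocks form a matching, and no other edge joins two Steiner vertices. Hence the Steiner vertices induce a disjoint union of paths, some of which may be single vertices. We call these paths \emph{strands}. A strand visits an interval of consecutive blocks and has exactly one vertex in each of them. In particular, $G_L$ is Steiner-claw-free.

\begin{theorem}\label{thm:chain}
Let $\cS$ be a $d$-normalized set system on $N\ge2$ elements, with cover number $\tau$ and fractional cover number $\tau^*$. For every choice of $p$, $q$, $\pi$, and $L$,
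\[
\HYP(G_L)\;=\;(N-1+\tau^*)L+1
\qquad\text{and}\qquad
\OPT(G_L)\;\ge\;(N-1+\tau)L+1.
\]
Moreover, \eqref{lp:hyp} has an optimal solution with all entries in $\{0,1/d\}$.
\end{theorem}

The theorem is the combination of Lemmas~\ref{lem:fractional} and~\ref{lem:lower} below.

\subsection{The fractional solution}

For a strand $P$, let $K_P$ be the subgraph formed by all edges of $G_L$ with an endpoint in $P$.

\begin{lemma}\label{lem:component}
For every strand $P$, the graph $K_P$ is a full component.
\end{lemma}
\begin{proof}
Every edge of $K_P$ outside $P$ joins a vertex of $P$ to a terminal. A terminal has neighbors only in its own block, and $P$ has at most one vertex in that block. So $K_P$ is the path $P$ with distinct terminals attached to it as leaves. By~\eqref{eq:degree}, no vertex of $P$ is a leaf of this tree.
\end{proof}

\begin{lemma}\label{lem:fractional}
Set $x_{K_P}=1/d$ for every strand $P$, and $x_K=0$ for all other full components. Then $x$ is feasible for~\eqref{lp:hyp} and has cost $(N-1+\tau^*)L+1$.
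\end{lemma}
\begin{proof}
Order the terminals by listing $r_1,r_2,\ldots,r_L$ first, followed by the element terminals in any order. The component $K_P$ contains the hubs of exactly those blocks that $P$ visits. Its head is therefore the hub of the first such block. We claim that every terminal other than $r_1$ is a tail of exactly $d$ of the components $K_P$.

An element terminal $t_{j,u}$ is never the head of a component $K_P$. It belongs to $K_P$ if and only if $P$ contains one of the $d$ vertices $s_{j,a}$ with $a\in A_u$. These vertices are in the same block, so they lie on $d$ different strands.

A hub $r_j$ with $j>1$ is a tail of $K_P$ if and only if $P$ visits block $j$ and an earlier block. This happens if and only if $P$ contains one of the $d$ links between blocks $j-1$ and $j$. These links end at different vertices of block $j$, so they too lie on $d$ different strands.

This proves the claim. Thus $x$ is an ordered solution, and it is feasible by Lemma~\ref{lem:ordered}. Each of the $L|A|$ Steiner vertices lies on exactly one strand and so has load $1/d$. By~\eqref{eq:cost} and~\eqref{eq:terminals}, the cost of $x$ is
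\[
(N-1)L+1+\frac{L|A|}{d}\;=\;(N-1+\tau^*)L+1.\qedhere
\]
\end{proof}

\subsection{The lower bounds}

We next check that every block enforces all $N$ covering constraints, including those whose terminals are missing.

\begin{lemma}\label{lem:lower}
We have $\OPT(G_L)\ge(N-1+\tau)L+1$ and $\HYP(G_L)\ge(N-1+\tau^*)L+1$.
\end{lemma}
\begin{proof}
For $1\le j\le L$ and $u\in U$, let
\[
B_j=\{s_{j,a}\mid a\in A\},\qquad X_{j,u}=\{s_{j,a}\mid a\in A_u\}.
\]
We show that every $X_{j,u}$ is a separator. By the definition of $U_j$, there are three cases.
\begin{itemize}
\item If $u\in U_j$, then $X_{j,u}$ is the set of neighbors of $t_{j,u}$. It separates $t_{j,u}$ from $r_j$.
\item If $u=q$ and $j<L$, then every edge between blocks $1,\ldots,j$ and blocks $j+1,\ldots,L$ is a link with an endpoint in $X_{j,q}$. So $X_{j,q}$ separates $r_j$ from $r_{j+1}$.
\item If $u=p$ and $j>1$, then every edge between blocks $1,\ldots,j-1$ and blocks $j,\ldots,L$ is a link with an endpoint in $X_{j,p}$. So $X_{j,p}$ separates $r_{j-1}$ from $r_j$.
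\end{itemize}
Let $\cX_j=\{X_{j,u}\mid u\in U\}$. The map $s_{j,a}\mapsto a$ identifies $B_j$ with $A$ and $X_{j,u}$ with $A_u$. Hence $h(\cX_j)=\tau$ and $h^*(\cX_j)=\tau^*$. Both bounds now follow from Lemma~\ref{lem:separators} and~\eqref{eq:terminals}.
\end{proof}

\subsection{Arbitrary set systems}\label{sec:normalize}

\begin{lemma}\label{lem:normalize}
Let $\cS$ be a set system with cover number $\tau$ and fractional cover number $\tau^*$. For some $d$, there is a $d$-normalized set system on the same elements with cover number at least $\tau$ and fractional cover number exactly $\tau^*$.
\end{lemma}
\begin{proof}
Let $w$ be a rational optimal fractional cover of $\cS$, and let $d$ be a common denominator of its entries. Take $dw_a$ copies of each set $S_a$, for a total of $d\tau^*$ sets. Each element lies in at least $d$ of them. Delete it from some of them so that it lies in exactly $d$.

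Every new set is contained in an old one, so neither the cover number nor the fractional cover number has decreased. Weight $1/d$ on each new set is a fractional cover of value $\tau^*$, so the fractional cover number is exactly $\tau^*$. Finally, no new set is empty, since omitting it would give a fractional cover of value less than $\tau^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Theorem~\ref{thm:chain} to the set system given by Lemma~\ref{lem:normalize}. The resulting chains have unit costs, are Steiner-claw-free, and satisfy
\[
\frac{\OPT(G_L)}{\HYP(G_L)}\;\ge\;\frac{(N-1+\tau)L+1}{(N-1+\tau^*)L+1}.
\]
The theorem follows by letting $L\to\infty$.
\end{proof}

\section{Two Explicit Families of Instances}\label{sec:instances}

The bounds of Theorem~\ref{thm:chain} do not depend on the bijection $\pi$. We use this freedom first to keep the full components small, and then to make the graph planar.

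\subsection{The Fano chain}

\begin{theorem}\label{thm:fano}
For every $L\ge1$, there is a Steiner-claw-free instance $G_L$ with unit costs, $6L+2$ terminals, and $7L$ Steiner vertices such that
\[
\OPT(G_L)\;=\;9L+1\qquad\text{and}\qquad\HYP(G_L)\;=\;\frac{31}{4}L+1.
\]
Every full component of $G_L$ has at most $11$ terminals.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The instances of Theorem~\ref{thm:fano} have ratio $(36L+4)/(31L+4)$, which tends to $\frac{36}{31}$ as $L\to\infty$.
\end{proof}

For $L=1$ the instance is Skutella's graph. For $L=2$ it is the $28$-vertex graph with ratio $\frac{38}{33}$ from the overview.

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
Let $U=A=\FF_2^3\setminus\{0\}$ and $S_a=\{u\in U\mid a\cdot u=1\}$. Every set has four elements and every element lies in four sets. So weight $\frac14$ on each set is a fractional cover, and summing the seven covering constraints shows that no fractional cover has value below $\frac74$. Thus $\tau^*=\frac74$ and the system is $4$-normalized. The sets indexed by $C\subseteq A$ cover $U$ if and only if no nonzero vector is orthogonal to all of $C$, that is, if and only if $C$ spans $\FF_2^3$. Hence $\tau=3$.

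Choose $p=(1,0,0)$ and $q=(0,1,0)$, so that $A_p=\{a\mid a_1=1\}$ and $A_q=\{a\mid a_2=1\}$. Define the bijection $\pi:A_q\to A_p$ by
\[
\pi(0,1,z)=(1,1,z),\qquad \pi(1,1,z)=(1,0,z),\qquad z\in\FF_2.
\]
The chain $G_L$ has $7L$ Steiner vertices and, by~\eqref{eq:terminals}, $6L+2$ terminals. Theorem~\ref{thm:chain} gives $\HYP(G_L)=\frac{31}4L+1$ and $\OPT(G_L)\ge9L+1$.

For the matching upper bound, select in every block the three Steiner vertices indexed by the basis $(0,1,0)$, $(1,1,0)$, $(0,0,1)$. They connect all element terminals of the block to its hub. Since $\pi(0,1,0)=(1,1,0)$, any two consecutive blocks are joined by a link between selected vertices. So the terminals and the selected vertices induce a connected graph on $9L+2$ vertices. A spanning tree of this graph has cost $9L+1$.

It remains to bound the size of the full components. Along a strand, each index is the image under $\pi$ of the previous one. The longest possible sequence is
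\[
(0,1,z)\;\mapsto\;(1,1,z)\;\mapsto\;(1,0,z),
\]
which stops because $(1,0,z)\notin A_q$. A strand $P$ thus has $m\le3$ vertices, each of degree $5$ by~\eqref{eq:degree}. It follows that $K_P$ has $5m-2(m-1)=3m+2\le11$ terminals. No two terminals of $G_L$ are adjacent, so the Steiner vertices of any full component form a nonempty connected set. Every full component is therefore contained in some $K_P$.
\end{proof}

\subsection{A planar chain}

\begin{theorem}\label{thm:planar}
For every $L\ge1$, there is a planar instance $G_L$ with unit costs, maximum degree $3$, and pathwidth at most $3$ such that
\[
\OPT(G_L)\;=\;4L+1\qquad\text{and}\qquad\HYP(G_L)\;=\;\frac72L+1,
\]
and the LP optimum is attained by a half-integral solution. In particular, the integrality gap of the hypergraphic relaxation on planar graphs is at least $\frac87$.
\end{theorem}
\begin{proof}
Let $U=\{p,q,o\}$ and $A=\{\alpha,\beta,\gamma\}$, with $S_\alpha=\{p,q\}$, $S_\beta=\{p,o\}$, and $S_\gamma=\{q,o\}$. This system is $2$-normalized, with $\tau=2$ and $\tau^*=\frac32$. Set $\pi(\alpha)=\alpha$ and $\pi(\gamma)=\beta$. Theorem~\ref{thm:chain} gives the LP value, the half-integral optimal solution, and $\OPT(G_L)\ge4L+1$. The $2L+2$ terminals together with all vertices $s_{j,\alpha}$ and $s_{j,\beta}$ induce a connected graph, so $\OPT(G_L)=4L+1$.

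Element terminals have degree $2$, and all other vertices have degree $3$. For a plane drawing, place
\[
s_{j,\alpha}\text{ at }(3j,2),\quad r_j\text{ at }(3j,1),\quad s_{j,\beta}\text{ at }(3j-1,0),\quad t_{j,o}\text{ at }(3j,0),\quad s_{j,\gamma}\text{ at }(3j+1,0).
\]
Put $t_{1,p}$ at $(1,1)$ and $t_{L,q}$ at $(3L+2,1)$, and draw all edges as straight segments, as in Figure~\ref{fig:chain}.

For a path decomposition of width $3$, start with the bag $\{t_{1,p},s_{1,\alpha},s_{1,\beta}\}$. Then, for $j=1,\ldots,L$, list the bags
\[
\{s_{j,\alpha},s_{j,\beta},s_{j,\gamma},r_j\},\qquad
\{s_{j,\alpha},s_{j,\beta},s_{j,\gamma},t_{j,o}\},\qquad
\{s_{j,\alpha},s_{j,\gamma},s_{j+1,\alpha},s_{j+1,\beta}\},
\]
where for $j=L$ the third bag is replaced by $\{s_{L,\alpha},s_{L,\gamma},t_{L,q}\}$.
\end{proof}

The width in Theorem~\ref{thm:planar} cannot be lowered, because the relaxation is exact on series-parallel graphs, that is, on graphs of treewidth at most two~\cite{GM93,Goe94,PV03}.

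\section{Concluding remarks}\label{sec:concl}

We showed that the integrality gap of the hypergraphic relaxation is larger than $\frac87$, and in fact at least $\frac{36}{31}$. The gain comes from letting one small cut enforce a covering constraint on each of its two sides. We have not determined the exact value of the gap, which lies between $\frac{36}{31}$ and $\ln 4$. Our results also do not improve the lower bound for BCR on general graphs, and they imply no hardness of approximation.

The following questions remain open.
\begin{itemize}
\item Is the Fano plane the best input for Theorem~\ref{thm:general}? Any set system with $N\ge2$ and $31\tau>36\tau^*+5(N-1)$ would improve Theorem~\ref{thm:main}. We do not know of one.
\item Is $\frac87$ the exact gap on quasi-bipartite instances? Our construction relies on edges between Steiner vertices, so it does not address this case.
\item The algorithm of~\cite{LZZZ26} rounds a different LP, whose variables are trees that may contain terminals as inner vertices. We make no claim about that LP. How large can its gap be?
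\item Vicari's instances separate BCR from the hypergraphic relaxation, and ours separate the hypergraphic relaxation from the optimum. Can the two effects be combined in a single instance to give a larger gap for BCR?
\end{itemize}

\appendix

\section{Other Formulations of the Relaxation}\label{app:formulations}

The three formulations of the hypergraphic relaxation have the same value on every instance~\cite{PV03,CKP13}. For ordered solutions, feasibility in each of them is also easy to check directly. Throughout this appendix, $x$ is an ordered solution and $\rho$ is the first terminal.

\paragraph{The directed formulation.} Here each full component is directed toward one of its terminals, and $\rho$ is the root. For every nonempty $Q\subseteq R\setminus\{\rho\}$, the components that have a terminal in $Q$ and are directed toward a terminal outside $Q$ must have total weight at least $1$. Direct each component toward its head, and let $v$ be the first terminal of $Q$. The components with $v$ as a tail have total weight $1$. Their heads precede $v$, so they lie outside $Q$.

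\paragraph{The partition formulation.} For a partition $\cP$ of $R$, let $n_{\cP}(K)$ be the number of parts that meet $R(K)$. The constraint for $\cP$ is
\[
\sum_K x_K\bigl(n_{\cP}(K)-1\bigr)\;\ge\;|\cP|-1.
\]
Mark the first terminal of each of the $|\cP|-1$ parts that do not contain $\rho$. If a marked terminal is a tail of $K$, then its part meets $R(K)$ but does not contain the head of $K$. So $K$ has at most $n_{\cP}(K)-1$ marked tails. Summing the equations of Definition~\ref{def:ordered} over the marked terminals gives the constraint.

\paragraph{The bidirected cut relaxation.} BCR buys capacities on the two orientations of each edge. Every vertex set $W$ that contains a terminal but not $\rho$ must have outgoing capacity at least $1$. For each $K$, orient its edges toward its head and add $x_K$ to the capacity of each resulting arc. These capacities cost the same as $x$. Let $v$ be the first terminal in $W$. Every component with $v$ as a tail contains a directed path from $v$ to a terminal outside $W$, and these components have total weight $1$. So the capacities are feasible, and $\BCR(G_L)\le\HYP(G_L)$ for all our chains.

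\paragraph{The metric closure.} The relaxation is often defined after replacing $G$ by its metric closure. This does not change $\OPT(G)$, and the solution of Lemma~\ref{lem:fractional} stays feasible at the same cost. All our lower bounds on the integrality gap therefore hold under this convention too. For the Fano chain, that solution uses only components with at most $11$ terminals, so the same is true of the $k$-restricted relaxation for every $k\ge11$.

\end{document}
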